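# Spectral sequences of a momentum mapping for arbitrary Poisson Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a compact Poisson Lie group acting with an equivariant momentum mapping, Ginzburg constructed a spectral sequence leading from equivariant Poisson cohomology to Poisson cohomology. We extend it to all connected Poisson Lie groups. It then splits into two spectral sequences, converging to the invariant and to the ordinary Poisson cohomology. For compact groups the two coincide. This proves Ginzburg's conjecture that the map from invariant to ordinary Poisson cohomology is surjective, and shows that it is an isomorphism. His injectivity conjecture, taken without a momentum mapping, is proved in degree one and disproved in every degree from three on.

## 1. Introduction

This paper removes the compactness hypothesis from the main theorem of [Gi2]. Let a Poisson Lie group $G$ act on a Poisson manifold $P$ with an equivariant momentum mapping. For compact $G$, Theorem 5.1 of [Gi2] gives a spectral sequence converging to the Poisson cohomology $H^*_\pi(P)$. Its $E_2$-term is the tensor product of $H^*(\mathfrak g)$ and the equivariant Poisson cohomology $H^*_{\pi,G}(P)$.

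For noncompact groups this statement is false, already for $P=T^*G$. We show that it is replaced by two spectral sequences:

$$
{}'E_2^{pq}=H^q(\mathfrak g)\otimes H^p_{\pi,G}(P)\ \Longrightarrow\ H^{p+q}_\pi(P)_G, \tag{1.1}
$$

$$
E_2^{pq}=H^q(G)\otimes H^p_{\pi,G}(P)\ \Longrightarrow\ H^{p+q}_\pi(P). \tag{1.2}
$$

Here $H^*_\pi(P)_G$ is the cohomology of the $G$-invariant multi-vector fields. Both sequences exist for every proper action of every connected Poisson Lie group. For semisimple groups, (1.1) needs no hypothesis on the action, which may even be only infinitesimal. For an arbitrary action of an arbitrary group, both sequences have versions built from a maximal compact subgroup. These results make up Theorem 4.1.

A morphism from (1.1) to (1.2) converges to the natural map
$$j\colon H^*_\pi(P)_G\to H^*_\pi(P).$$
For compact $G$ we prove that this morphism is an isomorphism, so the theorem is new for compact groups as well. In particular, $j$ is then bijective.

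Ginzburg conjectured that, for compact groups, $j$ is surjective when there is a momentum mapping, and injective perhaps under mild extra assumptions ([Gi1], [Gi2, Remark 4.14]). He proved both statements for actions preserving $\pi$, and surjectivity in degree one for semisimple groups. Caseiro and Fernandes [CF] record injectivity in degree one, for arbitrary Poisson actions of compact groups, as open. We prove that too, and show that without a momentum mapping injectivity fails in all degrees $\ge3$. Degree two, without a momentum mapping, remains undecided.

Several ingredients come from earlier work. When $\mathfrak g$ is reductive and the Poisson structure of $G$ is zero, (1.1) belongs to the theory of Cartan, Chevalley and Koszul [GHV, AM]. Equivariant cohomology for noncompact groups, and its reduction to a maximal compact subgroup, were studied for differential forms in [Ge, AU]. Mehta [Me] proposed a model for Lie algebroids. Mărcuț and Schüßler [MS] treat spectral sequences of Lie subalgebroids in general. We average over proper actions as in [Cr].

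The main difficulty is that $G$ acts on multi-vector fields in two ways. The geometric action defines $H^*_\pi(P)_G$, but need not commute with the differential. A different action defines $H^*_{\pi,G}(P)$. We relate them through the Lie algebroid that Lu [Lu] attached to a Poisson action, which a momentum mapping turns into the direct product $\mathfrak g\times T^*P$.

Section 2 constructs and compares the spectral sequences for Lie algebroids. Section 3 supplies the Poisson geometry. The main theorem is proved in Section 4, where examples show the need for its hypotheses. Section 5 and the appendix concern actions without a momentum mapping.

All groups are connected, and cohomology has real coefficients. We write $K$ for a maximal compact subgroup of $G$. The generator of $\xi\in\mathfrak g$ on a $G$-manifold is the vector field with flow $\exp(-t\xi)$.

## 2. Equivariant cohomology of Lie algebroids

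### 2.1. Inner actions and the Weil complex

Let $\mathcal A\to P$ be a Lie algebroid with anchor $\sharp$, and let $(A,d)$ be its algebra of forms $\Gamma(\wedge\mathcal A^*)$. An *inner action* is a Lie algebra homomorphism $s\colon\mathfrak g\to\Gamma(\mathcal A)$. The operators $\iota_\xi=i_{s(\xi)}$ and $\mathcal L_\xi=[d,\iota_\xi]$ make $A$ a $\mathfrak g$-differential algebra.

The inner action is *integrable* if $G$ acts on the vector bundle $\mathcal A$ so that the action on sections has derivative $[s(\xi),\cdot\,]$. It is *proper* if, in addition, the underlying action on $P$ is proper.

An element is *horizontal* if all $\iota_\xi$ kill it, and *basic* if it is also invariant. A subscript $b$ denotes the basic subcomplex. Let $W=\wedge\mathfrak g^*\otimes S\mathfrak g^*$ be the Weil algebra, which is acyclic, and put
$$H_G(A)=H\big((W\otimes A)_b\big).$$
We use two classical facts, valid for any $\mathfrak g$ ([Ca]; see [Gi2, Section 2.2]).

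**(W1)** Setting the generators of $\wedge\mathfrak g^*$ equal to zero maps the horizontal part of $W\otimes A$ isomorphically onto $S\mathfrak g^*\otimes A$. It identifies $(W\otimes A)_b$ with the Cartan complex
$$A_G=(S\mathfrak g^*\otimes A)^{\mathfrak g},\qquad d_G=d-\sum_k u^k\iota_{e_k}.$$
Here $e_k$ is a basis of $\mathfrak g$ and $u^k$ is the dual basis, placed in degree two. The inverse map is $\prod_k(1-\vartheta^k\iota_{e_k})$, where $\vartheta^k$ are the generators of degree one.

**(W2)** Suppose there is a *connection*, that is, an equivariant bundle map $\Theta\colon\mathcal A\to\mathfrak g\times P$ with $\Theta s(\xi)=\xi$. Then the inclusion $A_b\to(W\otimes A)_b$ is a quasi-isomorphism.

A proper action admits a cutoff function. This is a function $\chi\in C^\infty(P)$ whose support meets the saturation of each compact set in a compact set, and for which $\int_G\chi(g^{-1}x)\,dg=1$ with respect to left Haar measure. For any $G$-vector bundle over $P$, the operator
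$$\operatorname{Av}\sigma=\int_G g\cdot(\chi\sigma)\,dg$$
projects sections onto invariant sections. Consequently every invariant subbundle has an invariant complement.

### 2.2. The spectral sequence of a product

Consider a product algebroid $\widehat{\mathcal A}=Z\times\mathcal A$ with an inner action
$$\hat s(\xi)=(M\xi,\,s(\xi)).$$
We allow two kinds of factor $Z$.

- **(a)** $Z=\mathfrak l$ is a finite-dimensional Lie algebra, and $M\xi\in C^\infty(P,\mathfrak l)$. Let $\Phi$ be the Chevalley–Eilenberg complex of $\mathfrak l$.
- **(b)** $Z=TN$ with $N=G$ or $G/K$, and $M\xi$ is the generator of left translations. Let $\Phi=\Omega(N)$, with tensor products completed so that they consist of smooth sections over $N\times P$.

The algebra of forms is $\hat A=\Phi\otimes A$, with differential $d_\Phi+d$. Its contractions are $\iota'_\xi+\iota_\xi$, where $\iota'_\xi=i_{M\xi}$.

In case (a), for $\eta\in C^\infty(P,\mathfrak l)$ and $\beta\in\Gamma(\mathcal A)$,
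$$
[\hat s(\xi),(\eta,\beta)]=\big(D_\xi\eta-(\sharp\beta)(M\xi),\ [s(\xi),\beta]\big),
\qquad D_\xi=\sharp s(\xi)+\operatorname{ad}_{M\xi}. \tag{2.1}
$$
Thus the subbundle $\mathfrak l\times P$ is invariant.

Filter $(W\otimes\hat A)_b$ by letting $F^p$, in total degree $n$, consist of the elements whose components have $\Phi$-degree at most $n-p$. The isomorphism (W1) and its inverse preserve this condition.

**Proposition 2.1.** *Assume one of the following.*

- **(P)** *$\hat s$ is integrable, and the action on $P$ is proper.*
- **(R)** *$Z=\mathfrak l$ is reductive, and $\mathfrak l\times P$ has an invariant complement in $\widehat{\mathcal A}$.*

*Then the filtration gives a multiplicative spectral sequence converging to $H_G(\hat A)$, with*
$$E_1^{pq}=H^q(\Phi)\otimes A_G^p,\qquad E_2^{pq}=H^q(\Phi)\otimes H^p_G(A).$$

*Proof.* The filtration is multiplicative and finite in each degree. Work in the Cartan model and put $V=S\mathfrak g^*\otimes A$. Each $V^p$ is the space of sections of a vector bundle of finite rank.

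The filtration of $S\mathfrak g^*\otimes\hat A$ splits equivariantly. In case (b) the bigrading itself is invariant. In case (a) we use an invariant complement to $\mathfrak l\times P$, which exists under either hypothesis. Hence
$$E_0^{pq}=(\Phi^q\otimes V^p)^{\mathfrak g},$$
where in case (a) the action on the first factor is induced by $D_\xi$.

The total differential is
$$d_\Phi+d_G-\sum_k u^k\iota'_{e_k}.$$
Its three terms raise $p$ by $0$, $1$ and $2$ respectively. Therefore $d_0=d_\Phi$.

Let $c$ send a $d_\Phi$-closed element of $\Phi\otimes V$ to its class in $H(\Phi)\otimes V$. In case (b) this is integration over cycles of $N$. The map $c$ is onto, with kernel $\operatorname{im}d_\Phi$. In case (b) this is the Künneth theorem with parameters, which applies since $N$ is the product of a compact manifold and a Euclidean space. Moreover, $c$ is equivariant for the trivial action on $H(\Phi)$, because inner derivations and translations act trivially on cohomology.

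We claim that $c$ induces an isomorphism $E_1\cong H(\Phi)\otimes V^{\mathfrak g}$.

Under (P), the cutoff function depends only on the point of $P$, so $\operatorname{Av}$ commutes with $d_\Phi$ and $c$. Averaging a representative of an invariant class proves surjectivity. Averaging a primitive of an invariant exact element proves injectivity.

Under (R), $\Phi$ is a semisimple $\mathfrak l$-module. There are therefore $\mathfrak l$-equivariant right inverses to $\ker d_\Phi\to H(\Phi)$ and to $d_\Phi\colon\Phi\to\operatorname{im}d_\Phi$. Applied pointwise, they commute with the $\mathfrak g$-action, by the formula for $D_\xi$. They supply the required invariant representatives and primitives.

Finally, let $z=z^{(p)}+z^{(p+1)}+\cdots$ represent an element of $E_1^{pq}$, where superscripts denote $V$-degree. The component of $V$-degree $p+1$ in its differential is $d_Gz^{(p)}+d_\Phi z^{(p+1)}$. Applying $c$ gives $d_1=\pm1\otimes d_G$. ∎

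### 2.3. Proper actions

The spectral sequence of [Gi2] is that of $B=W\otimes A$ with the filtration
$$
F^pB^n=\{b\in B^n\mid \iota_{\xi_1}\cdots\iota_{\xi_{n-p+1}}b=0\ \text{ for all }\xi_i\in\mathfrak g\}. \tag{2.2}
$$
It converges to $H(A)$.

Let $\varepsilon$ denote restriction of forms to the subalgebroid $0\times\mathcal A$, taken over the base point of $N$ in case (b). It commutes with differentials and products.

**Lemma 2.2.** *The map $\varepsilon\colon(W\otimes\hat A)_b\to B$ preserves filtrations. If $N=G$ and $s$ is integrable, it is an isomorphism of filtered differential algebras.*

*Proof.* Write $z=\sum z_q$, with $z_q$ of $\Phi$-degree $q$. Horizontality means that $\iota_\xi z_q=-\iota'_\xi z_{q+1}$. Hence
$$
\iota_{\xi_1}\cdots\iota_{\xi_q}z_0=\pm\,\iota'_{\xi_1}\cdots\iota'_{\xi_q}z_q, \tag{2.3}
$$
which proves the first assertion.

If $N=G$, the vectors $Me_k$ form a basis of $T_eG$. Let $\omega^k$ be the dual basis. The horizontal elements along $\{e\}\times P$ are exactly the elements $\exp(-\sum\omega^k\iota_{e_k})z_0$, with $z_0\in B$ arbitrary. Each extends uniquely to an invariant element over $G\times P$. Thus $\varepsilon$ is bijective, and (2.3) shows that its inverse also preserves filtrations. ∎

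**Theorem 2.3.** *Let $s$ be a proper inner action.*

**(i)** *The spectral sequence of (2.2) has $E_1^{pq}=H^q(G)\otimes A^p_G$ and $E_2^{pq}=H^q(G)\otimes H^p_G(A)$.*

**(ii)** *Restriction $H_G(A)\to H_K(A)$ is an isomorphism.*

*Proof.* Assertion (i) follows from Lemma 2.2 and Proposition 2.1 with $N=G$.

For (ii), take $N=G/K$. This space is contractible, so Proposition 2.1 shows that $H_G(A)\to H_G(\hat A)$ is an isomorphism.

Choose a $K$-invariant complement $\mathfrak m$ to $\mathfrak k$ in $\mathfrak g$. Repeat the proof of Lemma 2.2 with a basis of $\mathfrak m$, noting that $M\xi$ vanishes at the base point for $\xi\in\mathfrak k$. This identifies $(W\otimes\hat A)_b$ with the $K$-basic subcomplex of $W\otimes A$.

The algebra $W$ is freely generated by $\mathfrak g^*$ and $d\mathfrak g^*$, and $\mathfrak g^*=\mathfrak m^\circ\oplus\mathfrak k^\circ$, where $\circ$ denotes the annihilator. Let $h$ be the odd derivation with $h(d\gamma)=\gamma$ for $\gamma\in\mathfrak k^\circ$, and with $h=0$ on $\mathfrak g^*$ and $d\mathfrak m^\circ$.

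On generators one checks that $h$ is $K$-equivariant and anticommutes with $\iota_\xi$ for $\xi\in\mathfrak k$. Also, $[d,h]$ counts the factors from $\mathfrak k^\circ\oplus d\mathfrak k^\circ$. The $K$-basic subcomplex therefore has the same cohomology as its part with no such factors. That part is the Weil model for $H_K(A)$. ∎

### 2.4. Comparison for compact groups

**Theorem 2.4.** *Let $G$ be compact and $Z=\mathfrak g$. Assume that $\hat s$ is integrable and that $M(x)\colon\mathfrak g\to\mathfrak g$ is invertible for every $x\in P$. Then $\varepsilon$ induces an isomorphism from the spectral sequence of Proposition 2.1 to that of (2.2), starting with the first page.*

*Proof.* On the first page we obtain an algebra homomorphism
$$H(\mathfrak g)\otimes A_G\longrightarrow H(G)\otimes A_G$$
which is the identity on $A_G$. It is determined by its restriction to the column $p=0$. This restriction is a smooth, $G$-invariant family of graded algebra homomorphisms
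$$\kappa_x\colon H(\mathfrak g)\to H(G),\qquad x\in P.$$
It suffices to prove that each $\kappa_x$ is invertible. The inverses then form a smooth invariant family too.

Let $n=\dim G$ and $0\ne\nu\in\wedge^n\mathfrak g^*$. Since $\mathfrak g$ is unimodular, $\nu\otimes1$ is invariant and defines a class in $E_1^{0n}$. By (2.3), its image is represented by the invariant family of top forms on $G$ whose value at $(e,x)$ is $\pm\det M(x)\,\nu$. These forms vanish nowhere, so their integrals over $G$ are nonzero. Thus $\kappa_x[\nu]\neq0$.

By Poincaré duality, every nonzero ideal of $H(\mathfrak g)$ contains $[\nu]$. Hence $\kappa_x$ is injective. It is bijective because $\dim H(\mathfrak g)=\dim H(G)$ for compact $G$. ∎

## 3. The Lie algebroid of a momentum mapping

### 3.1. Momentum mappings

Let $(P,\pi)$ be a Poisson manifold and put $\pi^\#\alpha=\pi(\alpha,\cdot\,)$. The bundle $T^*P$ is a Lie algebroid with anchor $\pi^\#$ and bracket
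$$
\{\alpha,\beta\}=L_{\pi^\#\alpha}\beta-i_{\pi^\#\beta}\,d\alpha. \tag{3.1}
$$
Its algebra of forms is the complex $(\mathcal X(P),d_\pi)$ of multi-vector fields.

Let $(G,\pi_G)$ be a Poisson Lie group. The right trivialization $\Pi\colon G\to\wedge^2\mathfrak g$ of $\pi_G$ is a cocycle:
$$\Pi(gh)=\Pi(g)+\operatorname{Ad}_g\Pi(h).$$
Its derivative $\delta$ at $e$ defines the bracket of $\mathfrak g^*$, so the transpose of $\operatorname{ad}_\gamma$, for $\gamma\in\mathfrak g^*$, is $\xi\mapsto i_\gamma\delta\xi$.

On the dual group $G^*$, the left-invariant one-forms form a Lie algebra under (3.1), and so do the right-invariant ones. Evaluation at $e$ identifies each with $\mathfrak g$ [We, LW].

Fix a Poisson map $\mu\colon P\to G^*$. Let $\theta$ and $\bar\theta$ be the pull-backs of the left and right Maurer–Cartan forms, and put
$$\tilde a(\xi)=\langle\theta,\xi\rangle,\qquad \tilde b(\xi)=\langle\bar\theta,\xi\rangle,\qquad a(\xi)=\pi^\#\tilde a(\xi).$$
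These three maps are Lie algebra homomorphisms. We extend them $C^\infty(P)$-linearly to $\mathfrak g$-valued functions.

When the fields $a(\xi)$ generate an action of $G$, that action is Poisson and $\mu$ is an equivariant momentum mapping for it. All actions with an equivariant momentum mapping arise in this way. Following [Gi2], we define $H_{\pi,G}(P)$ to be $H_G(\mathcal X(P))$ for the inner action $\tilde a$.

Let $M(x)\in GL(\mathfrak g)$ be the transpose of $\operatorname{Ad}_{\mu(x)^{-1}}$. Then $\tilde a(\xi)=\tilde b(M\xi)$.

**Lemma 3.1.** *For $\xi,\eta\in\mathfrak g$ and a vector field $v$ on $P$,*
$$v(M\xi)=-M\,i_{\theta(v)}\delta\xi=-i_{\bar\theta(v)}\delta(M\xi),\tag{3.2}$$
$$i_v\,d\tilde a(\xi)=\tilde b\big(v(M\xi)\big),\tag{3.3}$$
$$M[\xi,\eta]=[M\xi,M\eta]+a(\xi)(M\eta)-a(\eta)(M\xi),\tag{3.4}$$
$$L_{a(\xi)}\tilde b(\eta)=\tilde b([M\xi,\eta]).\tag{3.5}$$

*Proof.* Equation (3.2) is the transpose of
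$$v(\operatorname{Ad}_{\mu^{-1}})=-\operatorname{ad}_{\theta(v)}\operatorname{Ad}_{\mu^{-1}}=-\operatorname{Ad}_{\mu^{-1}}\operatorname{ad}_{\bar\theta(v)}.$$
The Maurer–Cartan equation gives $i_v\,d\tilde a(\xi)=-\tilde a(i_{\theta(v)}\delta\xi)$. Together with (3.2), this is (3.3).

For (3.4), first take $\mu=\mathrm{id}$. Expand $\tilde b(M[\xi,\eta])=\{\tilde b(M\xi),\tilde b(M\eta)\}$ by the Leibniz rule, and use that $\tilde b$ is a coframe. The general case follows by pull-back, since $a(\xi)$ is $\mu$-related to the corresponding field on $G^*$.

For (3.5), put $v=\pi^\#\tilde b(\eta)$. The Leibniz rule gives
$$\{\tilde a(\xi),\tilde b(\eta)\}=\tilde b([M\xi,\eta])-\tilde b(v(M\xi)).$$
Now apply (3.1) and (3.3). ∎

### 3.2. Invariant multi-vector fields as a basic complex

From now on, set
$$\widehat{\mathcal A}=\mathfrak g\times T^*P,\qquad \hat s(\xi)=(M\xi,\tilde a(\xi)).$$
By (3.4), $\hat s$ is an inner action. Since $M$ is invertible, every section of $\widehat{\mathcal A}$ is uniquely of the form $\hat s(\eta)+\beta$, with $\eta\in C^\infty(P,\mathfrak g)$ and $\beta\in\Omega^1(P)$.

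Define $a^*\colon T^*P\to\mathfrak g^*$ by $\langle a^*\beta,\xi\rangle=\beta(a(\xi))$. Then $\theta(\pi^\#\beta)=-a^*\beta$. Equations (2.1) and (3.1)–(3.3) give
$$
[\hat s(\xi),\hat s(\eta)+\beta]
=\hat s\big([\xi,\eta]+a(\xi)\eta-i_{a^*\beta}\delta\xi\big)+L_{a(\xi)}\beta. \tag{3.6}
$$
In these coordinates $\widehat{\mathcal A}$ is, up to sign conventions, the algebroid of [Lu]. Formula (3.7) below is also hers.

**Proposition 3.2.** *The map $\varepsilon$ is an isomorphism from $\hat A_b$ onto the complex $\mathcal X(P)^G$ of multi-vector fields killed by all $L_{a(\xi)}$.*

*Proof.* Horizontal forms are forms on $\widehat{\mathcal A}/\hat s(\mathfrak g)\cong T^*P$. Thus $\varepsilon$ maps them bijectively onto $\mathcal X(P)$. By (3.6), the action induced on this quotient is the ordinary Lie derivative. Finally, $\varepsilon$ commutes with the differentials. ∎

**Proposition 3.3.** *If $a$ integrates to an action of $G$ on $P$, then $\hat s$ and $\tilde a$ are integrable.*

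*Proof.* Let $g\beta$ denote the usual action on covectors, and put
$$
g\cdot\big(\hat s(\eta)+\beta\big)
=\hat s\big(\operatorname{Ad}_g\eta-i_{a^*(g\beta)}\Pi(g)\big)+g\beta. \tag{3.7}
$$
The cocycle identity for $\Pi$ and the equivariance of $a^*$ show that this is an action. Its derivative on sections is (3.6). By (2.1), it preserves $\mathfrak g\times P$, and the action on the quotient $T^*P$ has derivative $\{\tilde a(\xi),\cdot\,\}$. ∎

In particular, the coverings of $G$ used in [Gi2, Theorem 3.1] are unnecessary for an action with an equivariant momentum mapping.

**Proposition 3.4.** *Suppose that $\delta\xi=[\xi,r]$ for some $r\in\wedge^2\mathfrak g$. Then $\widehat{\mathcal A}$ has a connection, and $\mathfrak g\times P$ has an invariant complement in $\widehat{\mathcal A}$.*

*Proof.* Put
$$\Theta(\hat s(\eta)+\beta)=\eta-i_{a^*\beta}r.$$
By (3.6) and the equivariance of $a^*$, this is a connection.

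For the second assertion, put $y(\beta)=\bar\theta(\pi^\#\beta)\in C^\infty(P,\mathfrak g^*)$. Equations (2.1) and (3.2) give
$$[\hat s(\xi),(\eta,\beta)]=\big(D_\xi\eta+i_{y(\beta)}[M\xi,r],\ \{\tilde a(\xi),\beta\}\big).$$
Since $\pi^\#\{\tilde a(\xi),\beta\}=[a(\xi),\pi^\#\beta]$, equation (3.5) implies
$$y(\{\tilde a(\xi),\beta\})=D_\xi\, y(\beta),$$
where $D_\xi$ acts on $\mathfrak g^*$-valued functions by duality. Also,
$$D_\xi(i_yr)=i_{D_\xi y}r+i_y[M\xi,r].$$
It follows that $(\eta,\beta)\mapsto\eta+i_{y(\beta)}r$ is an equivariant projection onto $\mathfrak g\times P$. Its kernel is the required complement. ∎

## 4. Two spectral sequences associated with a momentum mapping

### 4.1. The spectral sequences

Let ${}'E$ be the spectral sequence of Section 2.2 for $\widehat{\mathcal A}=\mathfrak g\times T^*P$. Let $E$ be Ginzburg's spectral sequence, defined by (2.2) for $A=\mathcal X(P)$. Both are multiplicative, and Lemma 2.2 provides a morphism $\varepsilon\colon{}'E\to E$.

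Write $H_\pi(P)_{G,K}$ for the cohomology of the $K$-basic subcomplex of $\hat A$. This is the cohomology of Lu's algebroid relative to $K$.

**Theorem 4.1.** *Let $G$ be a connected Poisson Lie group and $\mu\colon P\to G^*$ a Poisson map.*

**(i)** *If $\mu$ generates a proper action of $G$, then*
$$
{}'E_2^{pq}=H^q(\mathfrak g)\otimes H^p_{\pi,G}(P)\ \Longrightarrow\ H^{p+q}_\pi(P)_G,
$$
$$
E_2^{pq}=H^q(G)\otimes H^p_{\pi,G}(P)\ \Longrightarrow\ H^{p+q}_\pi(P),
$$
*and $\varepsilon$ induces $j$ on the limits.*

**(ii)** *If $\mathfrak g$ is reductive and $\delta$ is a coboundary, for example if $\mathfrak g$ is semisimple, the assertion about ${}'E$ holds for every $\mu$. The infinitesimal action need not be proper or integrable.*

**(iii)** *If $G$ is compact and $\mu$ generates an action of $G$, then $\varepsilon$ is an isomorphism from the first page on.*

**(iv)** *If $\mu$ generates an arbitrary action of $G$, there are spectral sequences*
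$$
H^q(\mathfrak g)\otimes H^p_{\pi,K}(P)\Longrightarrow H^{p+q}_\pi(P)_{G,K},
\qquad
H^q(G)\otimes H^p_{\pi,K}(P)\Longrightarrow H^{p+q}_\pi(P).
$$
*For a proper action, $H_{\pi,K}(P)\cong H_{\pi,G}(P)$ and $H_\pi(P)_{G,K}\cong H_\pi(P)_G$.*

*Proof.* (i) By Proposition 3.3, both inner actions are proper. Proposition 2.1 computes ${}'E_2$, and Theorem 2.3(i) computes $E_2$.

The invariant subbundle $\hat s(\mathfrak g)$ has an invariant complement, so $\widehat{\mathcal A}$ has a connection. By (W2) and Proposition 3.2, the limit of ${}'E$ is
$$H_G(\hat A)\cong H(\hat A_b)\cong H_\pi(P)_G.$$
On $\hat A_b\cong\mathcal X(P)^G$, the map $\varepsilon$ is the inclusion into $\mathcal X(P)\subset W\otimes\mathcal X(P)$. Hence it induces $j$.

(ii) Proposition 3.4 supplies both hypothesis (R) of Proposition 2.1 and the connection needed to identify the limit. For semisimple $\mathfrak g$, the cocycle $\delta$ is a coboundary by Whitehead's lemma.

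(iii) This is Theorem 2.4.

(iv) Restrict both inner actions to $K$, which acts properly. The first sequence comes from Proposition 2.1 with $\mathfrak l=\mathfrak g$, together with (W2) for $K$. The second comes from Theorem 2.3(i) for $K$ and the equality $H(K)=H(G)$. For the last sentence, apply Theorem 2.3(ii) to $T^*P$ and to $\widehat{\mathcal A}$. ∎

Given Proposition 3.3, the second sequence in (iv) also follows from [Gi2, Remark 5.2].

**Corollary 4.2.** *Let a compact Poisson Lie group $G$ act on $P$ with an equivariant momentum mapping. Then $j\colon H^*_\pi(P)_G\to H^*_\pi(P)$ is an isomorphism of algebras.*

*Proof.* Combine (i) and (iii). ∎

### 4.2. Examples and applications

**Example 4.3.** Let $U\subset G^*$ be open and let $\mu$ be the inclusion. Then $\tilde a$ is a coframe, so its inverse is a connection. By (W2), $H_{\pi,G}(U)=C^\infty(U)^{\mathfrak g}$, concentrated in degree zero. For every semisimple Poisson Lie group, Theorem 4.1(ii) therefore gives
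$$H^*_\pi(U)_G\cong H^*(\mathfrak g)\otimes C^\infty(U)^{\mathfrak g}.$$
For compact $G$ and invariant $U$, the right side is the Ginzburg–Weinstein expression for $H^*_\pi(U)$ [GW]. For noncompact groups the passage to invariant cohomology is essential, since $H^1_\pi(\mathfrak{sl}_2(\mathbb R)^*)\ne0$ [MZ].

For any $G$ acting properly on an invariant $U$, part (i) also gives
$$H^*_\pi(U)\cong H^*(G)\otimes C^\infty(U)^G.$$

**Example 4.4.** *Corollary 4.2 fails for every noncompact group.* Give $G$ the zero Poisson structure and take $P=T^*G$. The action is free and proper, $H_{\pi,G}(P)=\mathbb R$, and $j$ is the usual map $H(\mathfrak g)\to H(G)$.

If $G$ is not unimodular, the nonzero class $\operatorname{tr}\operatorname{ad}\in H^1(\mathfrak g)$ becomes the exact form $d\log\det\operatorname{Ad}$ on $G$. If $G$ is unimodular and noncompact, the top class of $H(\mathfrak g)$ maps to zero. So $j$ is not injective in either case.

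In the unimodular case the top degree also shows that no spectral sequence with $E_2=H(\mathfrak g)\otimes H_{\pi,G}(P)$ converges to $H_\pi(P)$. The theorem of [Gi2] thus cannot be extended unchanged.

**Example 4.5.** *Properness cannot be dropped from (i), nor reductivity from (ii).* Let $G=SL_2(\mathbb R)\ltimes\mathbb R^2$, with the zero Poisson structure, act on a point. Both limits are $\mathbb R$. The algebra $H_{\pi,G}=(S\mathfrak g^*)^G$ vanishes in odd degrees. It also vanishes in degree two, since $\mathfrak g=[\mathfrak g,\mathfrak g]$.

We have $H^1(\mathfrak g)=0$, while the area form on $\mathbb R^2$ gives a nonzero class in $H^2(\mathfrak g)$. In (1.1) this class would survive, because the possible targets ${}'E_2^{21}$ and ${}'E_2^{30}$ vanish. In (1.2) the space $H^1(G)=\mathbb R$ would survive, because $E_2^{20}=0$. Hence no spectral sequence of either form exists for this action.

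## 5. Invariant Poisson cohomology without a momentum mapping

The invariant multi-vector fields form a subcomplex for every Poisson action [Lu], so $j$ is always defined. It is plainly injective in degree zero.

**Theorem 5.1.**

**(i)** *For every Poisson action of a compact Poisson Lie group, $j$ is injective in degree one.*

**(ii)** *For every $k\ge3$, there is a Poisson action of a compact semisimple Poisson Lie group for which $j$ is not injective in degree $k$.*

Assertion (i) is proved in the appendix.

*Proof of (ii).* Identify $\mathfrak{su}(2)$ with $(\mathbb R^3,\times)$ and put $r=e_1\wedge e_2$. Give $P=SU(2)$ the multiplicative Poisson structure $\pi=r^L-r^R$, where the superscripts denote invariant extensions. The group
$$G=(SU(2),\pi)\times(SU(2),-\pi)$$
acts by $(g,h)x=gxh^{-1}$. This action is Poisson, since multiplication is Poisson and inversion is anti-Poisson.

The invariant multi-vector fields are the bi-invariant ones. They are spanned by $1$ and $\phi=(e_1\wedge e_2\wedge e_3)^L$, so $[\phi]\ne0$ in $H^3_\pi(P)_G$. On the other hand, left- and right-invariant fields commute, so
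$$[\pi,r^L]=[r,r]^L=\pm2\phi.$$
Hence $j[\phi]=0$.

For $k>3$, multiply $P$ by $\mathbb R^{k-3}$ with zero Poisson structure and trivial action. The invariant complex still has zero differential, and $\phi\wedge\partial_1\wedge\cdots\wedge\partial_{k-3}$ is exact in the full complex. ∎

## 6. Appendix: Proof of Theorem 5.1(i)

The proof reduces to the following statement about $SU(2)$. In it, $\pi_1$ need not be Poisson.

**Lemma 6.1.** *Let $SU(2)$ act on $P$ with generators $a(\xi)$. Let $\pi_1$ be an invariant bivector field and let $\lambda\ne0$. Suppose that $a(e_3)f=0$ and that*
$$X=\big(\pi_1+\lambda\,a(e_1\wedge e_2)\big)^\#df$$
*is invariant. Then $f$ is invariant.*

*Proof.* The function $g^*f$ depends only on $n=\operatorname{Ad}_{g^{-1}}e_3\in S^2$. Denote it by $f_n$. Fix $x\in P$ and put
$$F(n)=f_n(x),\qquad \alpha_n=(df_n)_x.$$
Differentiating along the orbit gives $a^*\alpha_n=n\times\nabla F(n)$, where $\nabla$ is the gradient on the sphere.

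Contraction with $\operatorname{Ad}_{g^{-1}}(e_1\wedge e_2)$ is the map $\gamma\mapsto n\times\gamma$. Pulling back the formula for $X$ by $g$ therefore gives
$$X_x=\pi_1^\#\alpha_n-\lambda\,a(\nabla F(n))_x.$$
Choose a critical point $n_0$ of $F$ and put $\beta_n=\alpha_n-\alpha_{n_0}$. Then
$$\pi_1^\#\beta_n=\lambda\,a(\nabla F(n))_x,\qquad a^*\beta_n=n\times\nabla F(n).$$
Skew-symmetry, $\pi_1(\beta_n,\beta_m)+\pi_1(\beta_m,\beta_n)=0$, becomes
$$\det\big(m-n,\ \nabla F(m),\ \nabla F(n)\big)=0\qquad\text{for all }m,n\in S^2.$$

Thus the tangent lines $n+\mathbb R\nabla F(n)$, for $n$ in the open set $U=\{\nabla F\ne0\}$, are pairwise coplanar. A family of pairwise intersecting lines in projective three-space lies in one plane or passes through one point. In the first case $U$ lies in that plane. In the second it lies in the polar plane of that point with respect to the sphere. Since $U$ is open in $S^2$, it is empty. Hence $F$ is constant. ∎

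Now let $G$ be compact. The cocycle $\Pi$ is a coboundary, so $\delta\xi=[\xi,r]$ for some $r\in\wedge^2\mathfrak g$, and $[r,r]$ is invariant. Put
$$\mathfrak s=\{\xi\in\mathfrak g\mid[\xi,r]=0\}.$$

Let $\mathfrak h$ be a simple ideal and $\mathfrak h'$ the complementary ideal. Write
$$r=r_1+r_2+r',\qquad r_1\in\wedge^2\mathfrak h,\quad r_2\in\mathfrak h\wedge\mathfrak h',\quad r'\in\wedge^2\mathfrak h'.$$
Then $[r_1,r_1]$ is invariant. By Soibelman's classification of Poisson Lie structures on compact simple groups [So], there are a Cartan subalgebra $\mathfrak t\subset\mathfrak h$ and a system of positive roots such that
$$
r_1=u+\lambda\sum_{\alpha>0}X_\alpha\wedge Y_\alpha,\qquad u\in\wedge^2\mathfrak t,\quad\lambda\in\mathbb R. \tag{6.1}
$$
Here $X_\alpha,Y_\alpha$ is an orthonormal basis of the real root plane for an invariant inner product, with $[t,X_\alpha]=\alpha(t)Y_\alpha$ for $t\in\mathfrak t$.

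**Lemma 6.2.** *If $\lambda\neq0$, then $\mathfrak t\subset\mathfrak s$ and $u+r_2\in\wedge^2\mathfrak s$.*

*Proof.* The stabilizer of $r_1$ in $\mathfrak h$ is $\mathfrak t$. Indeed, it contains $\mathfrak t$ and centralizes the regular element $\sum[X_\alpha,Y_\alpha]$.

The dual Lie algebra $\mathfrak h^*$ defined by $r_1$ is solvable. To see this, regard $r_1$ as a skew operator $R$, so that the dual bracket is $\pm([R\xi,\eta]+[\xi,R\eta])$. After complexification, $R$ preserves $\mathfrak t_{\mathbb C}$ and equals $\pm i\lambda$ on the positive and negative nilpotent subalgebras $\mathfrak n_\pm$. For the dual bracket, these are commuting nilpotent ideals with abelian quotient.

Neither $\mathfrak h$ nor $\wedge^2\mathfrak h$ has nonzero $\mathfrak h$-invariants. Hence the components of $[r,r]$ in $\wedge^2\mathfrak h\otimes\mathfrak h'$ and in $\mathfrak h\otimes\wedge^2\mathfrak h'$ vanish.

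Write $r_2=\sum t_k\wedge c_k$, with $t_k\in\mathfrak h$ and $c_k\in\mathfrak h'$, where each of the two families is linearly independent. Vanishing of the first component reads
$$2\sum_k[t_k,r_1]\otimes c_k=\pm\sum_{k,l}t_k\wedge t_l\otimes[c_k,c_l].$$
This says that $r_2\colon\mathfrak h^*\to\mathfrak h'$ is, up to sign, a Lie algebra homomorphism. Its image is a solvable subalgebra of a compact Lie algebra, and so is abelian. Thus the $c_k$ commute. The same equation then gives $[t_k,r_1]=0$, so $t_k\in\mathfrak t$.

Since the $t_k$ commute, vanishing of the second component now reads $\sum t_k\otimes[c_k,r']=0$. Thus $[c_k,r']=0$. It follows that $\mathfrak t$ and all the $c_k$ lie in $\mathfrak s$. ∎

*Proof of Theorem 5.1(i).* The action is Poisson, so $L_{a(\xi)}\pi=-a(\delta\xi)$. Consequently $\pi_0=\pi+a(r)$ is invariant.

Suppose that $X=\pi^\#df$ is invariant. We must find an invariant Hamiltonian for $X$. The compact subgroup with Lie algebra $\mathfrak s$ preserves $\pi$. After averaging over it, we may assume that $f$ is $\mathfrak s$-invariant.

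Consider a simple ideal $\mathfrak h$ with $\lambda\neq0$ in (6.1), and let $\alpha$ be a simple root. The element
$$r''=r'+\lambda\sum_{\beta>0,\ \beta\ne\alpha}X_\beta\wedge Y_\beta$$
is invariant under the copy of $\mathfrak{su}(2)$ attached to $\alpha$. Indeed, the sum corresponds to the operator equal to $\pm i$ on $\bigoplus_{\beta>0,\,\beta\ne\alpha}\mathfrak h_{\pm\beta}$ and zero on the remaining summands, and that copy preserves these subspaces.

By Lemma 6.2, $a(u+r_2)^\#df=0$. Hence
$$X=\big(\pi_0-a(r'')-\lambda\,a(X_\alpha\wedge Y_\alpha)\big)^\#df.$$
Lemma 6.1 shows that $f$ is invariant under this copy of $\mathfrak{su}(2)$. These copies generate $\mathfrak h$. Therefore $f$ is invariant under the sum $\mathfrak g_1$ of all simple ideals with $\lambda\ne0$.

Write $r=\sum\xi_k\wedge\eta_k$ and put $\rho=\sum[\xi_k,\eta_k]$. By (6.1), $\rho\in\mathfrak g_1$. We have
$$
a(r)^\#df=\sum_k\Big(L_{a(\xi_k)}\big(f\,a(\eta_k)\big)-L_{a(\eta_k)}\big(f\,a(\xi_k)\big)\Big)-2f\,a(\rho).
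$$
The last term is also a sum of Lie derivatives. This is because $\mathfrak g_1=[\mathfrak g_1,\mathfrak g_1]$, and $f\,a([\xi,\eta])=L_{a(\xi)}(f\,a(\eta))$ for $\xi\in\mathfrak g_1$. Hence $a(r)^\#df$ has zero average over $G$.

Let $\bar f$ be the average of $f$ over $G$. Averaging $X=\pi_0^\#df-a(r)^\#df$ gives
$$X=\pi_0^\#d\bar f=\pi^\#d\bar f.$$
Thus $X$ has an invariant Hamiltonian. ∎
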